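\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\sc Definition}[section]
\newtheorem{theo}[defi]{\sc Theorem}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{coro}[defi]{\sc Corollary}
\newtheorem{rema}[defi]{\sc Remark}
\newtheorem{lemm}[defi]{\sc Lemma}
\newtheorem{exem}[defi]{\sc Example}
\newenvironment{demo}{\noindent{\it Proof.} }{\hfill$\square$\par\vspace{3mm}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\Large\bf FLAT HERMITIAN FORMS FOR\\[1mm]
DUNKL CONNECTIONS ON $\C^2$ AND\\[2mm]
EQUILIBRIUM OF POINTS ON THE SPHERE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}. Weighted lines through the origin of $\C^2$ carry a
one-parameter family of Dunkl connections. We ask when all these connections
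preserve a non-zero Hermitian form. For equal weights, we prove that the lines
must define a critical point of the logarithmic energy on the sphere. This
gives the complete answer for four or five lines, and for any number of real
lines. For arbitrary weights, we give the answer for four lines with non-real
cross-ratio. We also exhibit explicit Dunkl connections that preserve no
non-zero Hermitian form.

\bigskip

\noindent{\large\bf Introduction}

\medskip

Let $L_1,\dots,L_m$ be distinct lines through the origin of $\C^2$, with
equations $\ell_i=0$ and positive weights $a_i$. Choose a Hermitian inner
product for which $\sum a_iP_i$ is scalar, $P_i$ being the orthogonal projector
with kernel $L_i$. The Dunkl connections
$$\nabla^\kappa=d-\kappa\sum_{i=1}^m a_iP_i\,\frac{d\ell_i}{\ell_i}\ ,
\qquad\kappa\in\R,$$
are then flat. Either all of them preserve a non-zero Hermitian form, and we
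call the system {\em Hermitian}, or this happens only for a discrete set of
values of $\kappa$ (Lemma \ref{dicho}). The first case occurs whenever a finite
group of symmetries reduces the system to the hypergeometric equation
(Proposition \ref{suff}).

\medskip

To obtain obstructions, we first expand the form at $\kappa=0$. We find a linear
condition on the logarithms of the distances between the lines, seen as points
of the sphere (Proposition \ref{logcond}). Together with the next term, which is
a dilogarithm, it determines the Hermitian systems on four lines with non-real
cross-ratio (Theorem \ref{four}). It also shows that, whatever the weights, a
general system of at least four lines is not Hermitian (Corollary
\ref{generic}). An estimate of the remainder gives explicit connections without
a flat form (Proposition \ref{explicit}).

\medskip

When the weights are equal to $1$, we then follow the form far from the origin,
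up to $\kappa=1$, where it defines the complete hyperbolic metric of the
punctured sphere. There the maximum principle yields an algebraic obstruction:
the points are in equilibrium for the logarithmic energy (Theorem
\ref{equil}). We deduce the list of the Hermitian systems with equal weights
when $m\leq5$, and for every $m$ when the lines are real (Theorem \ref{main}).

\medskip

Couwenberg, Heckman and Looijenga constructed flat Hermitian forms for
reflection arrangements, and asked whether such forms always exist, already on
$\C^2$ (\cite[p.~112]{CHL}). De Borbon and Panov (\cite{BP}) proved that they do
not exist for four generic lines with a generic common weight. Their argument is
by contradiction and rests on the topology of the moduli space of spherical
tori. It does not identify the exceptional configurations and, as they point
out, it gives no explicit example. Theorem \ref{main} and Proposition
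\ref{explicit} settle these two points. The cases that we do not classify are
listed in Remark \ref{open}.

\section{Dunkl systems}

\subsection{The configuration attached to weighted lines}

\subsubsection{The points on the sphere}

\begin{defi}
A {\em Dunkl system} consists of $m\geq3$ distinct lines $L_i$ through the
origin of $\C^2$ and of weights $a_i>0$ such that $a_j<\sum_{i\neq j}a_i$ for
every $j$.
\end{defi}

Put $n=\frac12\sum a_i$. By \cite[\S2]{BP}, there is a Hermitian inner product,
unique up to a factor, for which $\sum a_iP_i=nI$. It is the non-degenerate
minimum of a convex function on hyperbolic $3$-space, namely the weighted sum of
the Busemann functions of the lines. In particular it depends real-analytically
on the lines.

Choose orthonormal coordinates $(z,w)$ in which $\ell_i=z-t_iw$. Then
$$P_i=\frac1{1+|t_i|^2}\begin{pmatrix}1&-t_i\\-\bar t_i&|t_i|^2\end{pmatrix}.$$
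The Pauli matrices identify the traceless Hermitian matrices with $\R^3$, and
the commutator becomes $2\ii$ times the vector product. The matrix $x_i=2P_i-I$
is a unit vector, the image of $t_i$ by stereographic projection. We write
$g_{ij}=x_i\cdot x_j$. We have
\begin{equation}\label{chord}
\sum_{i=1}^m a_ix_i=0,\qquad
|x_i-x_j|^2=2(1-g_{ij})=\frac{4\,|t_i-t_j|^2}{(1+|t_i|^2)(1+|t_j|^2)}\ .
\end{equation}
We say that the lines are {\em real} if they have real equations in some linear
coordinates. This means that the $x_i$ lie on a circle.

\subsubsection{The Fuchsian system}

Put $A_i=a_i(P_i-\frac12I)$, so that $\sum A_i=0$. The horizontal sections of
$\nabla^\kappa$ are the products $\prod\ell_i^{\kappa a_i/2}\cdot Y(z/w)$, where
\begin{equation}\label{syst}
Y'=\kappa A(t)\,Y,\qquad A(t)=\sum_{i=1}^m\frac{A_i}{t-t_i}\ .
\end{equation}
This system is regular on $U={\bf P}^1\setminus\{t_1,\dots,t_m\}$, and its
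monodromy lies in $SL_2(\C)$. The scalar factor has monodromy of modulus one.
Hence $\nabla^\kappa$ preserves a non-zero Hermitian form if and only if the
monodromy of (\ref{syst}) does.

\subsubsection{The scalar equation}

Put
$$\beta_i=\frac{\bar t_i}{1+|t_i|^2},\qquad b=\sum_i\frac{a_i}{t-t_i},\qquad
c=\sum_i\frac{a_i\beta_i}{t-t_i}\ .$$
The identity $\sum a_iP_i=nI$ gives $\sum a_i\beta_i=0$ and
$\sum a_i\beta_it_i=n$. In the unknowns $y=Y_1-tY_2$ and $Y_2$, the system
(\ref{syst}) therefore reads
$$y'=\frac\kappa2\,b\,y+(\kappa n-1)Y_2,\qquad
Y_2'=-\kappa c\,y-\frac\kappa2\,b\,Y_2 .$$
For $\kappa\neq1/n$, it is equivalent to
\begin{equation}\label{scal}
y''=q_\kappa\,y,\qquad
q_\kappa=\kappa\Big(\frac{b'}2+c\Big)+\kappa^2\Big(\frac{b^2}4-nc\Big).
\end{equation}
For every $\kappa$, the exponents of (\ref{scal}) at $t_i$ are $\kappa a_i/2$ and
$1-\kappa a_i/2$. Moreover $q_\kappa=O(t^{-4})$ at infinity, so that $y/t$
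satisfies an equation of the same form in the variable $1/t$, regular at
$t=\infty$.

\subsection{Hermitian systems}

\subsubsection{The alternative}

\begin{lemm}\label{dicho}
Let $\rho_\kappa$ be a family of representations of $\pi_1(U)$ in $SL_2(\C)$,
analytic in $\kappa\in\R$. The set of $\kappa$ for which $\rho_\kappa$ preserves
a non-zero Hermitian form either is $\R$ or has no accumulation point. In the
first case, there is an analytic family $h_\kappa$ of invariant forms with
$h_\kappa\neq0$ for all $\kappa\in[-1,2]$.
\end{lemm}

\begin{demo}
Invariance is a homogeneous linear system in four real unknowns, with
coefficients analytic in $\kappa$. The set in question is the common zero set of
its $4\times4$ minors. If they all vanish identically, Cramer's rule gives an
analytic solution that is not identically zero. We divide it by a polynomial to
remove its zeros in $[-1,2]$.
\end{demo}

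\begin{defi}
A Dunkl system is {\em Hermitian} if $\nabla^\kappa$ preserves a non-zero
Hermitian form for every $\kappa\in\R$.
\end{defi}

\subsubsection{Hypergeometric systems}

\begin{defi}
A Dunkl system is {\em hypergeometric} if there is a finite group $\Gamma$ of
M\"obius transformations that permutes the $t_i$, preserves their weights, and
has the following property: the images of the $t_i$ in ${\bf P}^1/\Gamma$,
together with the branch points of the quotient map, form a set of three points.
\end{defi}

\begin{exem}\label{exhyp}{\em
Take the $k$ lines $z^k=w^k$ with a common weight, and add none, one or both of
the coordinate axes, with any admissible weights. The cyclic group of order $k$
shows that the system is hypergeometric. The $x_i$ are the vertices of a regular
polygon, of a pyramid or of a bipyramid. The mirrors of an irreducible finite
reflection group, with invariant weights, also form a hypergeometric system.}
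\end{exem}

The next statement comes from Schwarz's classical theory of triangle maps. For
reflection arrangements it is contained in \cite{CHL}; for three lines, see
\cite{BP}.

\begin{prop}\label{suff}
A hypergeometric system is Hermitian.
\end{prop}

\begin{demo}
By Lemma \ref{dicho}, we may assume $\kappa\neq1/n$. The inner product being
unique, the elements of $\Gamma$ are induced by unitary matrices that permute the
$P_i$ and preserve $\nabla^\kappa$. Now $y$ is the determinant of the vectors $Y$
and $(t,1)$. Hence an element of $\Gamma$ changes the quotient $F$ of two
independent solutions of (\ref{scal}) only by a M\"obius transformation.

Thus $F$ defines a projective structure on ${\bf P}^1/\Gamma$ with three regular
singular points and real exponent differences. It is a Schwarz triangle map, and
its monodromy is generated by products of two of the reflections in three
circles. On the four-dimensional space of Hermitian forms, with the quadratic
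form $\det$, these act as the orthogonal reflections along three vectors. A
non-zero form orthogonal to the three vectors is invariant.
\end{demo}

\section{The expansion at the origin}

\subsection{Preliminaries}

Consider a Hermitian system. Let $Y_\kappa$ be the fundamental matrix of
(\ref{syst}) equal to $I$ at a base point, and let $h_\kappa$ be given by Lemma
\ref{dicho}. The Hermitian matrix
$$G=(Y_\kappa^*)^{-1}h_\kappa Y_\kappa^{-1}=G_0+\kappa G_1+\kappa^2G_2+\cdots$$
is single-valued on $U$. Its first term $G_0=h_0$ is a non-zero constant. With
$\omega=A(t)\,dt$, we have
\begin{equation}\label{rec}
dG_{k+1}=-(G_k\,\omega+\omega^*G_k).
\end{equation}
This is the recursion familiar from the construction of single-valued
polylogarithms (\cite{Br}). Here it produces obstructions, in the following way.

\begin{lemm}\label{period}
Suppose that $G_k=p(\log|t-t_i|)+C+o(1)$ as $t\to t_i$, where $C$ is constant and
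$p$ is a polynomial whose coefficients commute with $A_i$. Then $[C,A_i]=0$.
\end{lemm}

\begin{demo}
On the circle $t=t_i+re^{\ii\varphi}$, we have
$\omega=(\ii A_i+O(r))\,d\varphi$ and $\omega^*=(-\ii A_i+O(r))\,d\varphi$. The
integral of $G_k\omega+\omega^*G_k$ on this circle thus tends to
$2\pi\ii\,[C,A_i]$ as $r\to0$. By (\ref{rec}), it is zero.
\end{demo}

Since $m\geq3$, two of the $x_i$ are linearly independent, and only the scalars
commute with all the $A_i$. So $G_0$ is scalar, and we normalize $G_0=I$. Then
\begin{equation}\label{G1}
G_1=X_1-\sum_jA_j\log|t-t_j|^2
\end{equation}
with $X_1$ constant and Hermitian. Multiplying $h_\kappa$ by $e^{\mu\kappa}$ for
a suitable real $\mu$, we make $X_1$ traceless.

\subsection{The logarithmic condition}

\begin{prop}\label{logcond}
If the system is Hermitian, there is a vector $X\in\R^3$ such that
\begin{equation}\label{L}
x_i\times\Big(X-\sum_{j\neq i}a_j\log|x_i-x_j|\;x_j\Big)=0,
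\qquad1\leq i\leq m.
\end{equation}
\end{prop}

\begin{demo}
Lemma \ref{period}, applied to (\ref{G1}), gives these equations with
$|t_i-t_j|$ in place of $|x_i-x_j|$. By (\ref{chord}), the two logarithms differ
by a term of the form $u_i+u_j$. As
$$\sum_{j\neq i}a_j(u_i+u_j)\,x_j=\sum_{j=1}^ma_ju_jx_j-2a_iu_ix_i,$$
this only changes $X$.
\end{demo}

\subsection{The case of four lines}

Recall that four points of ${\bf P}^1$ are {\em equianharmonic} if their
cross-ratio is $e^{\pm\ii\pi/3}$.

\begin{theo}\label{four}
A Dunkl system on four lines with non-real cross-ratio is Hermitian if and only
if the lines are equianharmonic and three of the weights are equal.
\end{theo}

\begin{demo}
The condition is sufficient by Example \ref{exhyp}, with $k=3$. Conversely,
assume the system Hermitian. The $x_i$ are not on a circle, so they span $\R^3$
and, up to a factor, $\sum a_ix_i=0$ is their only linear relation.

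\smallskip

{\em The cross-ratio.} Write $X=\sum a_ju_jx_j$. The $i$-th equation (\ref{L})
says that $\sum_{j\neq i}a_j(\log|x_i-x_j|-u_j)\,x_j$ is a multiple of $x_i$.
Hence $\log|x_i-x_j|=u_j+v_i$ for some $v_i$. Averaging this with the same
identity for $(j,i)$, we obtain
\begin{equation}\label{iso}
(1-g_{12})(1-g_{34})=(1-g_{13})(1-g_{24})=(1-g_{14})(1-g_{23}).
\end{equation}
By (\ref{chord}), the cross-ratio $\lambda$ satisfies $|\lambda|=|1-\lambda|=1$.
The lines are equianharmonic.

\smallskip

{\em The next term.} Keeping the matrices $A_i$, make a M\"obius change of the
variable in (\ref{syst}), so that $t_4=\infty$ and $t_1,t_2,t_3$ are the vertices
of an equilateral triangle of side $1$. The sum in (\ref{G1}) now has three
terms. By Lemma \ref{period}, $X_1$ commutes with $A_1,A_2,A_3$, so $X_1=0$.
Since $\omega=-\partial G_1$ and $\omega^*=-\bar\partial G_1$, formula
(\ref{rec}) becomes
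$$dG_2=\tfrac12\,d(G_1^2)+\tfrac12\,[G_1,\partial G_1-\bar\partial G_1].$$
Let $D$ be the Bloch--Wigner dilogarithm (see \cite{Za}). It is continuous on
${\bf P}^1$, vanishes at $0$ and $1$, does not vanish at $e^{\pm\ii\pi/3}$, and
satisfies
$$dD(\zeta)=\log|\zeta|\,d\arg(1-\zeta)-\log|1-\zeta|\,d\arg\zeta .$$
Because $|t_k-t_j|=1$, we get
$$G_2=\tfrac12G_1^2+X_2+2\ii\sum_{(j,k)}[A_j,A_k]\;
D\Big(\frac{t-t_j}{t_k-t_j}\Big),$$
where $X_2$ is constant and $(j,k)$ runs over $(1,2)$, $(2,3)$, $(3,1)$.

Near $t_i$, we have $G_1^2=A_i^2(\log|t-t_i|^2)^2+o(1)$. At $t_i$, two of the
three dilogarithms vanish, and the third takes a non-zero value that does not
depend on $i$. Put $p_i=a_ix_i$. Lemma \ref{period} then provides $Z\in\R^3$ with
$$Z+p_2\times p_3\in\R p_1,\qquad Z+p_3\times p_1\in\R p_2,\qquad
Z+p_1\times p_2\in\R p_3 .$$
The difference of the first two vectors is
$(p_1+p_2)\times p_3=p_3\times p_4$. It is thus orthogonal to $p_1\times p_2$,
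which means that $g_{13}g_{24}=g_{14}g_{23}$. Permuting $1,2,3$ cyclically, we
find
\begin{equation}\label{ortho}
g_{12}\,g_{34}=g_{13}\,g_{24}=g_{14}\,g_{23}.
\end{equation}

\smallskip

{\em The weights.} By (\ref{iso}) and (\ref{ortho}), the pairs
$\{g_{12},g_{34}\}$, $\{g_{13},g_{24}\}$ and $\{g_{14},g_{23}\}$ have the same sum
and the same product, so they coincide. If one edge is chosen in each pair of
opposite edges of a tetrahedron, the three edges either share a vertex or bound a
face. After renumbering, we thus have $g_{14}=g_{24}=g_{34}$ and
$g_{12}=g_{13}=g_{23}$. An isometry then fixes $x_4$ and permutes $x_1,x_2,x_3$
cyclically. The uniqueness of the linear relation gives $a_1=a_2=a_3$.
\end{demo}

\begin{coro}\label{generic}
Fix $m\geq4$ and any admissible weights. The Hermitian systems lie in a proper
real-analytic subset of the space of configurations of $m$ lines.
\end{coro}

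\begin{demo}
For $m=4$, this follows from Theorem \ref{four}. Let $m\geq5$. The map
$X\mapsto(x_i\times X)_i$ is injective, so the solvability of (\ref{L}) is an
analytic condition. Suppose that it holds for all configurations.

Let $a_1,a_2$ be the two smallest weights, so that $a_1+a_2<n$. In fixed
coordinates, take $t_2=t_1+\varepsilon$ with $\varepsilon$ real, the other points
being fixed. For $\varepsilon=0$, the two lines merge into one of weight
$a_1+a_2$, and we still have a Dunkl system. By the implicit function theorem,
the $x_i$ are analytic at $\varepsilon=0$. So is $X$, which is determined by the
equations (\ref{L}) with $i\geq3$. The first equation then shows that
$\log|x_1-x_2|\;x_1\times x_2$ extends analytically to $\varepsilon=0$. This is
impossible, since $\log|x_1-x_2|-\log|\varepsilon|$ is analytic and
$x_1\times x_2$ is not identically zero.
\end{demo}

\subsection{An explicit example}

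\begin{prop}\label{explicit}
Consider the four lines $z=\pm\frac12w$, $z=\pm2e^{\ii\pi/4}w$, with weights $1$.
For $0<\kappa\leq1/2000$, the connection $\nabla^\kappa$ preserves no non-zero
Hermitian form.
\end{prop}

\begin{demo}
A matrix of $SL_2(\C)$ that preserves a non-zero Hermitian form has a real trace.
Indeed, it is conjugate into $SU(2)$ or $SU(1,1)$ if the form is non-degenerate,
and it has an eigenvalue of modulus one otherwise. We show that the monodromy $M$
of (\ref{syst}) along $|t|=1$ has a non-real trace.

Put $\zeta=e^{\ii\pi/4}$. For the standard inner product, we have
$$A_{1,2}=\frac1{10}\begin{pmatrix}3&\mp4\\ \mp4&-3\end{pmatrix},\qquad
A_{3,4}=\frac1{10}\begin{pmatrix}-3&\mp4\zeta\\ \mp4\bar\zeta&3\end{pmatrix}.$$
Their sum is zero, so this is the inner product of the system. Near the unit
circle, write $tA(t)=\sum_{k\in\bf Z}C_kt^k$. The $C_k$ with $k$ even are
diagonal, $C_0=\frac35\operatorname{diag}(1,-1)$, and for odd $k>0$
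$$C_{-k}=-\frac45\,2^{-k}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
C_k=\frac45\,(2\zeta)^{-k}\begin{pmatrix}0&\zeta\\ \bar\zeta&0\end{pmatrix}.$$

Order by order in $\kappa$, the system has a solution
$(I+\kappa S_1+\kappa^2S_2+\cdots)\,t^R$, where the $S_k(t)$ are holomorphic near
the circle with mean zero and $R=\kappa R_1+\kappa^2R_2+\cdots$ is constant. The
first two orders give
$$R_1=C_0,\qquad S_1=\sum_{k\neq0}\frac{C_kt^k}k,\qquad
R_2=\sum_{k>0}\frac{[C_{-k},C_k]}k\ .$$
As a formal series, $M$ is conjugate to $\exp(2\pi\ii R)$, and $\tr R=0$ since
$\det M=1$. Therefore
$$\tr M=2-2\pi^2\kappa^2\tr R_1^2-4\pi^2\kappa^3\tr(R_1R_2)+O(\kappa^4).$$
The first two terms are real, whereas
$$\operatorname{Im}\tr(R_1R_2)=\frac{96\sqrt2}{125}
\sum_{k>0\ {\rm odd}}\frac{\cos(k\pi/4)}{k\,4^k}
\ \geq\ \frac{96}{125}\Big(\frac14-\frac1{180}\Big).$$
So the imaginary part of the cubic term has modulus greater than $7\kappa^3$.

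Finally $\oint\|A\|\,|dt|\leq6\pi<19$. The expansion of $M$ in iterated integrals
bounds the remaining terms of $\tr M$ by
$$2\sum_{k\geq4}\frac{(19\kappa)^k}{k!}<11000\,\kappa^4\leq5.5\,\kappa^3 .$$
Hence $\tr M$ is not real.
\end{demo}

\section{Systems with equal weights}

\subsection{Preliminaries}

From now on $a_i=1$ for all $i$, and so $n=m/2$. We put $\theta=1-\kappa$. In
this paragraph and the next two, the system is assumed Hermitian.

\subsubsection{The function $\Phi_\kappa$}

Let $y_1,y_2$ be solutions of (\ref{scal}) with Wronskian $1$, whose initial
conditions at a base point do not depend on $\kappa$. For $\kappa\neq2/m$, the
monodromy of (\ref{scal}) is that of (\ref{syst}), and it is isomorphic to its
dual. Lemma \ref{dicho} therefore gives Hermitian matrices $h_\kappa\neq0$,
analytic on $[-1,2]$, such that the real function
$$\Phi_\kappa=\sum_{j,k=1}^2(h_\kappa)_{jk}\,y_j\bar y_k$$
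is single-valued. It satisfies
\begin{equation}\label{liouv}
\Phi_{tt}=q_\kappa\Phi,\qquad
\Phi\,\Phi_{t\bar t}-|\Phi_t|^2=\det h_\kappa .
\end{equation}
Near infinity, we always replace $\Phi$ by $\Phi/|t|^2$ and use the variable
$1/t$; the identities (\ref{liouv}) keep their form. Where $\Phi>0$, the second
one says that the metric $|dt|/\Phi$ has constant curvature.

\subsubsection{The form of $\Phi_\kappa$ near a singular point}

Put $\tau=t-t_i$. For $|\theta|<1$, the Frobenius method gives solutions
$$y_\pm=\tau^{(1\pm\theta)/2}\big(1+\tau\,r_\pm(\tau,\theta)\big),$$
with $r_\pm$ holomorphic in both variables. Their Wronskian is $\pm\theta$, and
they coincide when $\theta=0$. For $0<|\theta|<1$, they belong to distinct
eigenvalues of the local monodromy. As $\Phi_\kappa$ is single-valued, we then
have
\begin{equation}\label{local}
\Phi_\kappa=\alpha_i|y_-|^2+\gamma_i|y_+|^2,\qquad
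\alpha_i\gamma_i\,\theta^2=\det h_\kappa,
\end{equation}
where $\alpha_i$ and $\gamma_i$ are real and continuous in $\kappa$.

\subsection{From the flat metric to the cusps}

\begin{lemm}\label{flat}
Let $f=\prod(t-t_i)$. Then $\Phi_{2/m}$ is a non-zero multiple of $|f|^{2/m}$.
\end{lemm}

\begin{demo}
For $\kappa=2/m$, the terms in $c$ cancel in (\ref{scal}). A basis of solutions
is $f^{1/m}$ and $f^{1/m}F$, where $F=\int f^{-2/m}dt$. Thus
$$\Phi_{2/m}\,|f|^{-2/m}=c_2|F|^2+\operatorname{Re}(c_1F)+c_0$$
for some constants. The Laplacian of this function has a constant sign. The
function is bounded on $U$, because $2/m<1$ and $F$ is holomorphic at infinity. A
bounded subharmonic function on $U$ extends to the sphere and is constant. The
constant is not zero since $h_{2/m}\neq0$.
\end{demo}

Changing the sign of the family if necessary, we assume $\Phi_{2/m}>0$.

\begin{lemm}\label{nondeg}
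For $2/m<\kappa\leq1$, we have $\det h_\kappa\neq0$.
\end{lemm}

\begin{demo}
Otherwise $\Phi_\kappa=\pm|y|^2$ for a non-zero solution $y$, which the monodromy
multiplies by constants. Then $y'/y$ is rational with simple poles. Its residue
is $1$ at a zero of $y$. At $t_i$, it is $\kappa/2$ or $1-\kappa/2$, hence at
least $\kappa/2$. The sum of the finite residues is thus at least
$m\kappa/2>1$, which contradicts $y=O(t)$ at infinity.
\end{demo}

\begin{lemm}\label{pos}
The function $\Phi_1$ is positive on $U$, and $\det h_1<0$.
\end{lemm}

\begin{demo}
The coefficient $\alpha_i$ is positive for $\kappa=2/m$ by Lemma \ref{flat}. It
does not vanish for $2/m<\kappa<1$, by (\ref{local}) and Lemma \ref{nondeg}.
Hence $\Phi_\kappa$ is positive near the $t_i$, locally uniformly in
$\kappa\in[2/m,1)$. The set of those $\kappa$ for which $\Phi_\kappa>0$ on $U$ is
therefore open in $[2/m,1)$, and it contains $2/m$.

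If $\kappa\in(2/m,1]$ is a limit of points of this set, then $\Phi_\kappa\geq0$.
At a zero we would have $\Phi=\Phi_t=0$, and (\ref{liouv}) would contradict Lemma
\ref{nondeg}. So $\Phi_\kappa>0$ for all $\kappa\in[2/m,1]$.

For $\kappa=1$, the two exponents at $t_i$ are equal and the local monodromy is
not diagonalizable. It cannot preserve a definite form, whence $\det h_1<0$.
\end{demo}

\subsection{The equilibrium condition}

\begin{defi}
Distinct points $x_1,\dots,x_m$ of the unit sphere are {\em in equilibrium} if
they form a critical point of $E=\sum_{i<j}\log|x_i-x_j|^2$.
\end{defi}

The proof below is related to the infinitesimal rigidity of real projective
structures (\cite{Fa}). The new point is that the exponents vary with $\kappa$,
but that this has no effect to first order when $\kappa=1$.

\begin{theo}\label{equil}
If a Dunkl system with equal weights is Hermitian, then the points $x_i$ are in
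equilibrium.
\end{theo}

\begin{demo}
By Lemma \ref{pos}, we may rescale $h_\kappa$ by a positive analytic factor so
that $\det h_\kappa=-1$ near $\kappa=1$. A dot will denote the derivative in
$\kappa$ at $\kappa=1$. The function $u=\dot\Phi/\Phi_1$ is real and smooth on
$U$. The second identity (\ref{liouv}) reads
$(\log\Phi)_{t\bar t}=-\Phi^{-2}$, and its derivative is
\begin{equation}\label{lin}
u_{t\bar t}=2\,\Phi_1^{-2}\,u .
\end{equation}

Let us show that $u$ is bounded near $t_i$; we keep $\arg\tau$ bounded. The
solutions $e_1=(y_++y_-)/2$ and $e_2=(y_+-y_-)/\theta$ are analytic at
$\theta=0$ and have Wronskian $1$. Their leading parts
$$\tau^{1/2}\cosh\Big(\frac\theta2\log\tau\Big),\qquad
\tau^{1/2}\,\frac2\theta\sinh\Big(\frac\theta2\log\tau\Big)$$
are even in $\theta$. Consequently $\dot e_1$ and $\dot e_2$ are
$O(|\tau|^{3/2}\log^2|\tau|)$. Since $y_\pm=e_1\pm\frac\theta2e_2$, formula
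(\ref{local}) takes the form
$$\Phi_\kappa=k_1|e_1|^2+k_2(e_1\bar e_2+\bar e_1e_2)
+\frac{\theta^2}4\,k_1|e_2|^2$$
with $k_1,k_2$ real. These coefficients are analytic at $\theta=0$, being entries
of $h_\kappa$ in an analytic basis. The value of the determinant gives $k_2^2=1$
at $\theta=0$. The last term does not contribute to $\dot\Phi$. Hence
$$\Phi_1=|\tau|\,\big(2k_2\log|\tau|+O(1)\big),\qquad
\dot\Phi=O\big(|\tau|\log|\tau|\big),$$
and $u$ is bounded.

By (\ref{lin}), we have $(u^2)_{t\bar t}=2|u_t|^2+4\Phi_1^{-2}u^2$. So $u^2$ is
bounded and subharmonic on $U$. It is constant, and the same identity forces
$u=0$. The first identity (\ref{liouv}) now gives $\dot q=0$. By (\ref{scal}),
$$\dot q=\frac{b'+b^2}2-(m-1)\,c ,$$
and its residue at $t_i$ is
$$\sum_{j\neq i}\frac1{t_i-t_j}-(m-1)\frac{\bar t_i}{1+|t_i|^2}\ .$$
By (\ref{chord}), this is $\partial E/\partial t_i$.
\end{demo}

\subsection{The classification}

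The configurations in equilibrium that we need are known. The case of a circle is
classical, and for five points see \cite{DLT} and \cite{DM}. We include proofs;
the use of an affine dependence in the second one follows \cite{DM}.

\subsubsection{Points on a circle}

\begin{lemm}\label{circle}
Distinct points of a circle that are critical for $E$, with respect to the
motions along this circle, are the vertices of a regular polygon.
\end{lemm}

\begin{demo}
On the convex set of angles $\varphi_1<\dots<\varphi_m<\varphi_1+2\pi$, the
function $E$ equals $2\sum_{i<j}\log\sin\frac{\varphi_j-\varphi_i}2$ up to a
constant. It is strictly concave modulo rotations, and the regular polygon is a
critical point.
\end{demo}

\subsubsection{Four or five points}

\begin{lemm}\label{five}
Let $m\leq5$. Suppose that the $x_i$ are in equilibrium, have sum zero, and do
not lie on a circle. Then they are the vertices of a regular tetrahedron, of a
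right pyramid with square base, or of a right bipyramid over an equilateral
triangle.
\end{lemm}

\begin{demo}
Equilibrium means that $\sum_{j\neq i}(x_i-x_j)/(1-g_{ij})$ is a multiple of
$x_i$. Taking the scalar product with $x_i$, we see that it is $(m-1)x_i$. Let
$\Lambda$ be the symmetric matrix whose rows have sum zero and whose entries off
the diagonal are $-1/(1-g_{ij})$. It kills the constants, and it has the
eigenvalue $m-1$ on the three coordinate functions. These four vectors of $\R^m$
are independent. Let $J$ be the matrix with all entries $1$.

If $m=4$, then $\Lambda=3(I-J/4)$. All the $g_{ij}$ equal $-1/3$, and the
tetrahedron is regular.

If $m=5$, take $\nu\neq0$ with $\sum\nu_j=0$ and $\sum\nu_jx_j=0$. Then
$\Lambda-4(I-J/5)$ is a multiple of $(\nu_i\nu_j)$. For some real $\varepsilon$,
we thus have
$$\frac1{1-g_{ij}}=\frac45\,(1-\varepsilon\nu_i\nu_j),\qquad i\neq j .$$
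If some $\nu_i$ is zero, the four other points are equidistant from $x_i$, and
they form a square by Lemma \ref{circle}.

Assume that no $\nu_i$ is zero. From $\sum_j\nu_j(1-g_{ij})=0$, and then from
$\sum_{j\neq i}\nu_j=-\nu_i$, we get
\begin{equation}\label{nu}
\sum_{j\neq i}\frac{\nu_j}{1-\varepsilon\nu_i\nu_j}=0,\qquad
\varepsilon\sum_{j\neq i}\frac{\nu_j^2}{1-\varepsilon\nu_i\nu_j}=1 .
\end{equation}
The denominators are positive, so $\varepsilon>0$, and we rescale $\nu$ to have
$\varepsilon=1$. By the first equation, each sign occurs at least twice among the
$\nu_j$. The second one, for an index $i\neq j$ with $\nu_i\nu_j>0$, then gives
$|\nu_j|<1$. Consider on $(-1,1)$ the function
$$\psi(s)=(1-s^2)\sum_{j=1}^5\frac{\nu_j}{1-s\nu_j}-s
=4s+\sum_{j=1}^5\frac{\nu_j-s}{1-s\nu_j}\ .$$
It vanishes at $0$ and, by (\ref{nu}), at each $\nu_i$. Its third derivative
$6\sum\nu_j^2(\nu_j^2-1)(1-s\nu_j)^{-4}$ is negative, so it has at most three
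zeros. Hence the $\nu_i$ take two values and, up to order, $\nu$ is proportional
to $(3,3,-2,-2,-2)$. It follows that $x_1+x_2=0$ and $x_3+x_4+x_5=0$. Finally
$g_{1j}=g_{2j}$ for $j\geq3$, so the triangle is orthogonal to $x_1$.
\end{demo}

\subsubsection{The list of the Hermitian systems}

\begin{theo}\label{main}
Consider $m\geq3$ lines with equal weights. Assume that $m\leq5$, or that the
lines are real. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the set of $\kappa\in\R$ for which $\nabla^\kappa$ preserves a non-zero
Hermitian form has an accumulation point;
\item[(ii)] the system is Hermitian;
\item[(iii)] the points $x_i$ are in equilibrium;
\item[(iv)] in suitable linear coordinates, the union of the lines is defined by
one of the polynomials
$$z^m-w^m,\qquad w(z^3-w^3),\qquad w(z^4-w^4),\qquad zw(z^3-w^3)\,;$$
\item[(v)] the system is hypergeometric.
\end{itemize}
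In particular, four lines with equal weights form a Hermitian system if and only
if they are harmonic or equianharmonic.
\end{theo}

\begin{demo}
Conditions (i) and (ii) are equivalent by Lemma \ref{dicho}, and (ii) implies
(iii) by Theorem \ref{equil}. Lemmas \ref{circle} and \ref{five} show that (iii)
implies (iv). Example \ref{exhyp} leads from (iv) to (v), and Proposition
\ref{suff} from (v) to (ii).
\end{demo}

\begin{rema}\label{open}{\em
For $m=6$, equilibrium is no longer sufficient. Consider the right prism whose
bases are equilateral triangles at the heights $\pm\sqrt Z$. It is in equilibrium
exactly when $5Z^2+6Z=3$. By symmetry, the vector $X$ in (\ref{L}) must be zero,
and this condition becomes $27(1-Z)^3=16Z^2(3+Z)$. The two equations have no
common root in $(0,1)$, so no such prism is Hermitian.

We have not classified the Hermitian systems of six or more non-real lines with
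equal weights, and we do not know whether they are all hypergeometric. For
unequal weights and $m\geq4$, our classification covers only the case of Theorem
\ref{four}.}
\end{rema}

\end{document}
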